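\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={6in,8.7in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\title{\textbf{Global Consistency of Coordinate Ascent Variational Bayes for Estimation and Model Selection in Gaussian Mixtures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Variational Bayes is fitted to mixtures by coordinate ascent (CAVI), which is a local search. Its statistical theory concerns the global maximizer of the Evidence Lower Bound (ELBO), which the algorithm need not find. We close this gap for Gaussian location mixtures, in every fixed dimension and with no separation between the components. We leave the algorithm unchanged, fit a polylogarithmic number of components, and give each one a Gaussian prior with its own random centre. The ELBO then has no spurious local maximum. With probability tending to one, every local maximum identifies the true number of components and estimates the weights and means at rate $n^{-1/2+o(1)}$, and CAVI converges to a solution with these properties from almost every initialization. Under logarithmic tempering, the surplus components are emptied and the estimator is asymptotically efficient. A second run of CAVI reaches the global maximizer of the ELBO for the usual exchangeable prior. We also prove an oracle inequality at all local maxima under misspecification, and we show that spurious maxima survive overfitting when the prior centres coincide.
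\end{abstract}

\section{Introduction}

This paper is about the estimator that variational inference actually returns when it is applied to a mixture. Variational Bayes (VB) replaces the posterior by a product distribution chosen to maximize the Evidence Lower Bound (ELBO), and the maximization is carried out by coordinate ascent, or CAVI \cite{Blei}. A common practice is to start with too many components and to let the algorithm empty those it does not need \cite{CB}. The objective is not concave, so the answer may depend on the starting point. We show that, for a suitable prior, this dependence is statistically harmless.

The statistical theory of VB is now well developed \cite{AR,YPB,ZG}. For mixtures, Ch\'erief-Abdellatif and Alquier \cite{CA} proved that the optimal approximation of a tempered posterior estimates the density consistently, also when the number of components is chosen by the ELBO. They left open the convergence of the algorithm to a good solution, the estimation of the parameters and the untempered case, and their selection result does not identify the number of components. Building on \cite{WW}, Wang and Yang \cite{WY} proved that the ELBO selects the true order and gives nearly parametric rates. Pham, Le and Ho \cite{PLH} obtained the limit laws. All these results are about a global maximizer, or about a point whose ELBO is assumed to be close to the maximum.

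Much less is known about the algorithm. Convergence results for CAVI require log-concavity \cite{AL} or contraction conditions, which for mixtures are checked near a solution \cite{WT,BPY,CCP}. For the related EM algorithm, global convergence is known for symmetric two-component models \cite{XHM,DTZ}, while bad local maxima exist as soon as there are three components \cite{Jin}. Zhou, Xu, Fazel and Du \cite{Zhou} proved that an overparameterized gradient EM, with near-exact optimization of the weights at each step, succeeds from a random start in polynomial time. They assume that the true means are separated by at least a multiple of $\sqrt{dK}$, where $d$ is the dimension and $K$ the number of fitted components. Without separation, Wasserstein--Fisher--Rao descent reaches the nonparametric maximum likelihood estimator (NPMLE) from a fully supported measure, that is, with infinitely many particles, and its particle version can fail \cite{YWR,WFR}.

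We make one change to the usual model. The $j$-th mean receives the prior $\mathcal N(m_j,\lambda^{-1}I_d)$, where the centres $m_j$ are drawn once from a Gaussian distribution and then kept fixed. Averaging over the centres would give back the usual exchangeable Gaussian prior. Our main result, Theorem~\ref{thm-main}, is that a number of components of order $(\log n)^d$ then makes \emph{every} local maximum of the ELBO consistent for the number of components, the weights and the means. It holds for every finite mixture, with or without tempering, and it applies to the limit of CAVI from almost every initialization. To our knowledge, this is the first guarantee of this kind for CAVI. It answers the questions of \cite{CA} for Gaussian location mixtures with this prior, and Proposition~\ref{prop-common} shows that it is false for a common centre. We do not bound the number of iterations.

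The proof uses two features of the ELBO that the likelihood does not have. First, the ELBO contains a convex term in the size of each occupied component. This turns any configuration with many occupied components into a saddle point. Second, an unoccupied component keeps a positive weight and returns to its prior centre. There it tests Lindsay's optimality condition for the NPMLE \cite{Lindsay}, and it grows if the test fails. With dispersed centres, these tests cover the parameter space. Occupied components move freely, so the final accuracy is not limited by the spacing of the centres.

Several ingredients are borrowed. The principle that unused units can certify global optimality appears in \cite{HV}. Moment matching for Gaussian mixtures comes from \cite{GvdV}, and our bound on the number of occupied components is an analogue, for local maxima, of the self-regularization of the NPMLE \cite{PW,HSW}. The local analysis uses second-order identifiability \cite{Chen} and test functions, as in \cite{Chizat,Zhou}. Convergence of the iterates and avoidance of saddle points rest on \cite{AMA} and \cite{Lee}.

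Section~\ref{sec:notations} describes the model and the algorithm. Section~\ref{sec:estimation} treats density estimation, including the misspecified case. Section~\ref{sec:selection} treats the number of components and the parameters. Section~\ref{sec:conclusion} lists open questions, and Section~\ref{sec:proofs} contains the proofs.

\section{Background and notations}\label{sec:notations}

The observations are $X_1,\dots,X_n\in\R^d$ with $n\ge2$, and $\Pn g=n^{-1}\sum_i g(X_i)$. Let $q_\theta$ be the density of $\mathcal N(\theta,I_d)$, and let $q_G=\int q_\theta\,G(d\theta)$ for a finite measure $G$. For nonnegative functions we write $|f|=\int f$ and $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$. The Kullback--Leibler divergence is $\mathcal K$ and the digamma function is $\psi$.

We fit the mixture $\sum_{j=1}^K p_jq_{\theta_j}$ under the prior
\[
\pi=\mathcal D_K(a,\dots,a)\otimes\bigotimes_{j=1}^K\mathcal N(m_j,\lambda^{-1}I_d),
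\]
where $\mathcal D_K$ is the Dirichlet distribution. Let $\alpha\in(0,1]$ be the tempering parameter, so that $\alpha=1$ is ordinary VB. Let $\rho=\rho_p\otimes\bigotimes_j\rho_j$ be a mean-field distribution, and let $\omega^1,\dots,\omega^n$ be probability vectors on $\{1,\dots,K\}$, called responsibilities. The ELBO maximized by CAVI is
\[
\mathcal L(\omega,\rho)=\alpha\sum_{i,j}\omega^i_j\Big(\int\log p_j\,d\rho_p+\int\log q_{\theta_j}(X_i)\,d\rho_j-\log\omega^i_j\Big)-\mathcal K(\rho,\pi).
\]
Maximizing in turn over $\rho$ and $\omega$ gives Algorithm~\ref{alg}. This is Algorithm~1 of \cite{CA} for the present kernel and prior. It may be started from $\omega$, or from the parameters of a Dirichlet--Gaussian $\rho$. In both cases ``almost every initialization'' refers to Lebesgue measure.

\begin{algorithm}
\caption{CAVI for Gaussian location mixtures}\label{alg}
\begin{algorithmic}[1]
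\Loop
\State set $N_j=\alpha\sum_i\omega^i_j$, $S_j=\alpha\sum_i\omega^i_jX_i$ and $\mu_j=(\lambda m_j+S_j)/(\lambda+N_j)$ for all $j$
\State set $\rho_p=\mathcal D_K(a+N_1,\dots,a+N_K)$ and $\rho_j=\mathcal N(\mu_j,(\lambda+N_j)^{-1}I_d)$ for all $j$
\State set $\omega^i_j\propto\exp\big(\psi(a+N_j)-\frac{d}{2(\lambda+N_j)}\big)\,q_{\mu_j}(X_i)$ for all $i,j$
\EndLoop
\end{algorithmic}
\end{algorithm}

Our estimators are the variational means $\mu_j$ and $\hat p_j=(a+N_j)/(Ka+\alpha n)$, and the density $\hat f=\sum_j\hat p_jq_{\mu_j}$.

Put $J(\omega)=\max_\rho\mathcal L(\omega,\rho)$. Since $\mathcal L$ is strictly concave in the factors of $\rho$, its local maxima correspond to those of $J$. The fixed points of the algorithm are the critical points of $J$ in the interior of the product of simplices.

\begin{dfn}
A fixed point is \emph{stable} if the Hessian of $J$ at this point is negative semidefinite.
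\end{dfn}

The entropy term has infinite slope at the boundary of the simplex. Hence every local maximum of the ELBO is interior, and is a stable fixed point. Unless we say otherwise, we assume that
\begin{equation}\label{eq:range}
\frac12\le a<\frac{d+1}2,\qquad\lambda\ge1 .
\end{equation}
This covers the Jeffreys choice $a=1/2$ in every dimension, and the uniform prior $a=1$ when $d\geq2$. Above the upper threshold, even the global maximizer does not empty surplus components \cite{WY,PLH}.

\section{Estimation of a mixture by coordinate ascent}\label{sec:estimation}

\subsection{The limit of the algorithm}

The first result reduces the study of CAVI to the study of stable fixed points.

\begin{thm}\label{thm-limit}
Let $a,\lambda>0$ and the centres be arbitrary. From every initialization, Algorithm~\ref{alg} converges to a fixed point. If the observations affinely span $\R^d$, the limit is stable for almost every initialization.
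\end{thm}

\subsection{An inequality for all local maxima}

The next theorem is deterministic, and makes no assumption on how the data were generated.

\begin{thm}\label{thm-landscape}
There are constants $b$ and $C_1$, depending only on $a$ and $d$, with the following property. Suppose that the observations and the centres have norm at most $R$, where $R\geq1$, and put
$M=\lceil C_1(R^2+\log n)\rceil^d$. Then every stable fixed point satisfies (i) and (ii).
\begin{itemize}
\item[(i)] All but at most $M$ components have $N_j<b\lambda$ and $|\mu_j-m_j|\le C_1\lambda^{-1/2}$.
\item[(ii)] Let $\Theta\subset\R^d$ and $r\ge C_1\lambda^{-1/2}$. Assume that every closed ball of radius $r$ centred within distance $3r$ of $\Theta$ contains more than $M$ of the $m_j$. Then, for every probability measure $G$ on $\Theta$,
\[
\Pn\log\hat f\ \ge\ \Pn\log q_G-13r^2-\frac{aK}{\alpha n}.
\]
\end{itemize}
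\end{thm}

Part (i) holds for any centres, including the usual choice $m_j=0$. It shows that pruning is a property of all local maxima. Part (ii) compares any local maximum with the best mixture on $\Theta$, whatever its number of components.

\subsection{Extension to the misspecified case}

\begin{cor}\label{cor-oracle}
Let the $X_i$ be i.i.d.\ from a distribution $P^0$ with density $f^0$. Assume that $P^0(|X|>R)\le n^{-2}$, that $1\le R\le n$ and $K\le n$, and that the centres are as in Theorem~\ref{thm-landscape}(ii). Then, with $C$ depending only on $d$,
\[
\mathbb E\Big[\sup h^2(\hat f,f^0)\Big]\le\inf_{G}\mathcal K(P^0,q_G)+13r^2+\frac{aK}{\alpha n}+\frac{CK\log n}{n}.
\]
The supremum is over all stable fixed points and the infimum is over all probability measures on $\Theta$.
\end{cor}

This is a counterpart, for the output of the algorithm, of the oracle inequalities in \cite{CA}. For bounded $\Theta$, sub-Gaussian data and $\alpha=1$, we may put the centres on a grid and take $\lambda\asymp r^{-2}$, $K\asymp r^{-d}(\log n)^d$ and $r=n^{-1/(d+2)}$. The remainder is then $n^{-2/(d+2)}$ up to logarithms. We do not claim that this uniform rate is optimal. Section~\ref{sec:selection} improves it for finite mixtures.

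\subsection{The case of a common centre}

Overfitting alone does not give Theorem~\ref{thm-landscape}(ii).

\begin{prop}\label{prop-common}
Let $d=1$ and $m_j=0$ for all $j$. Fix $\alpha$ and $a,\lambda$ as in \eqref{eq:range}, and let $2\le K=n^{o(1)}$. For every $z>0$ and every large enough $L$, the following holds for data from
\[
P^0=\tfrac12\mathcal N(L,1)+\tfrac14\mathcal N(3L-z,1)+\tfrac14\mathcal N(3L+z,1).
\]
With probability tending to one, the ELBO has a local maximum at which every $\mu_j$ is within distance $1$ of $\{0,L,3L\}$.
\end{prop}

When $z$ is large, this local maximum misses half of the true mass. In contrast, dispersed centres with the same $\lambda$ give $h^2(\hat f,f^0)=O(1/\lambda)+o_P(1)$ at every local maximum, with an implied constant that does not depend on $z$ or $L$.

\section{Model selection and estimation of the parameters}\label{sec:selection}

Suppose now that the $X_i$ are i.i.d.\ with density
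\[
f^0=\sum_{k=1}^{K_0}p^0_kq_{\theta^0_k},
\]
where the $\theta^0_k$ are distinct and the $p^0_k$ are positive. Nothing else is assumed about them. Write $\vartheta^0=(p^0_1,\dots,p^0_{K_0-1},\theta^0_1,\dots,\theta^0_{K_0})$, and let $\dot\ell$ and $\mathcal I$ be the score and the Fisher information of the $K_0$-component model at $\vartheta^0$. The centres are drawn i.i.d.\ from $\mathcal N(0,\mathcal V^2I_d)$, independently of the data, with $\mathcal V>0$ fixed. The quantities $K$, $\lambda$ and $\alpha$ may depend on $n$. We estimate the number of components by
\[
\hat K=\#\{j:\hat p_j>n^{-1/4}\}.
\]

\begin{thm}\label{thm-main}
There is a constant $C_0=C_0(f^0,a,\mathcal V)$ with the following property. Assume that
\[
\lambda\ge C_0,\qquad K\ge C_0(\log n)^d,\qquad K\lambda/\alpha=n^{o(1)},
\]
and fix $\gamma>0$. With probability tending to one, the following statements hold simultaneously for all stable fixed points. In particular, they hold for all local maxima of the ELBO, and for the limit of CAVI from almost every initialization.
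\begin{itemize}
\item[(i)] We have $\hat K=K_0$, and there are distinct indices $j_1,\dots,j_{K_0}$ such that
\[
\sum_{k=1}^{K_0}\big(|\hat p_{j_k}-p^0_k|+|\mu_{j_k}-\theta^0_k|\big)+\sum_{j\notin\{j_1,\dots,j_{K_0}\}}\hat p_j\le n^{-1/2+\gamma}.
\]
\item[(ii)] If moreover $\alpha\log n\le1/C_0$, then every other component has $N_j<b\lambda$ and $|\mu_j-m_j|\le n^{-1/2+\gamma}$. In this case $\hat\vartheta=(\hat p_{j_1},\dots,\hat p_{j_{K_0-1}},\mu_{j_1},\dots,\mu_{j_{K_0}})$ satisfies, uniformly over the stable fixed points,
\[
\sqrt n\,(\hat\vartheta-\vartheta^0)=\mathcal I^{-1}\sqrt n\,\Pn\dot\ell+o_P(1).
\]
\end{itemize}
\end{thm}

Part (i) includes $\alpha=1$. Under (ii), a single run of the algorithm is asymptotically as accurate as the efficient estimator that knows $K_0$. For comparison, the maximum likelihood estimator in an overfitted mixture can estimate the means at the slower rate $n^{-1/4}$ \cite{Chen}.

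\begin{rmk}
No knowledge of $f^0$ is needed to tune the method. For example, the choices $K=\lceil(\log n)^{d+1}\rceil$, $\lambda=\log n$ and $\alpha=(\log n)^{-2}$ satisfy the conditions of (i) and (ii) for every $f^0$ when $n$ is large.
\end{rmk}

A user who prefers the exchangeable prior can treat the dispersed prior as a computational device.

\begin{cor}\label{cor-standard}
In the setting of Theorem~\ref{thm-main}, let $\alpha\in(0,1]$ be fixed. Take any stable fixed point and keep the $\hat K$ components with $\hat p_j>n^{-1/4}$. From their values $(N_j,\mu_j)$, restart Algorithm~\ref{alg} at line 3, with $\hat K$ components and the prior $\mathcal D_{\hat K}(a',\dots,a')\otimes\mathcal N(0,I_d/\lambda')^{\otimes\hat K}$, where $a',\lambda'>0$ are fixed. With probability tending to one, $\hat K=K_0$ and the iterates converge to a global maximizer of the ELBO for this prior.
\end{cor}

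\section{Conclusion}\label{sec:conclusion}

With dispersed prior centres, the guarantees that were known for the global maximizer of the ELBO (density estimation, the number of components and the parameters) become guarantees for the output of CAVI. No restarts and no split or merge moves are needed.

Several questions remain. We have no bound on the time that CAVI spends near saddle points. The number of components that we need is exponential in $d$, and the constant $C_0$ depends on $f^0$. Our proof that all surplus components are emptied uses tempering; when $\alpha=1$ we only bound their total weight. Finally, we have treated only Gaussian components with known covariance. It would be valuable to extend Theorem~\ref{thm-landscape} to unknown covariances and to other exponential families.

\section{Proofs}\label{sec:proofs}

\subsection{Some useful lemmas}

\subsubsection{The ELBO as a penalized likelihood}

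Here $a,\lambda>0$ are arbitrary. Put $\nu=\alpha n$, $\bar X_i=(1,X_i)$ and $s_j(\omega)=(N_j,S_j)=\alpha\sum_i\omega^i_j\bar X_i$. For $N>-\min(a,\lambda)$, define
\[
B(N)=\log\Gamma(a+N)-\frac d2\log(\lambda+N),\qquad W(N)=e^{B'(N)}.
\]
The function $B$ is analytic, $B''>0$, and $B'$ maps its domain onto $\R$. Write $W_j=W(N_j)$, and let
\[
A(s)=\sum_j\Big\{B(N_j)+\frac{|\lambda m_j+S_j|^2}{2(\lambda+N_j)}\Big\},\qquad
\Psi(\eta)=\alpha\sum_i\log\sum_je^{\eta_j\cdot\bar X_i}.
\]
Computing the Dirichlet and Gaussian normalizing constants gives
\[
J(\omega)=A(s(\omega))-\alpha\sum_{i,j}\omega^i_j\log\omega^i_j+\text{cst}.
\]
Direct differentiation gives
\[
\nabla A(s)_j=\big(\log W_j-\tfrac12|\mu_j|^2,\ \mu_j\big),\qquad
\nabla^2A(s)[\dot s,\dot s]=\sum_j\Big\{B''(N_j)\dot N_j^2+\frac{|\dot S_j-\mu_j\dot N_j|^2}{\lambda+N_j}\Big\}.
\]
So $\nabla A$ is an analytic diffeomorphism onto $\R^{K(d+1)}$, and the convex conjugate $A^*$ is analytic with positive definite Hessian. The algorithm alternates the updates $\eta=\nabla A(s)$ and $s=\nabla\Psi(\eta)$.

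Let $F=\Psi-A^*$. We use $(W_j,\mu_j)_j$ as coordinates for $\eta$, and put
\[
w_j=W_j/\nu,\qquad f=\sum_jw_jq_{\mu_j},\qquad D(\theta)=\Pn\frac{q_\theta}f .
\]
Note that $f$ is not normalized. Maximizing first over $S_j$ in the definition of $A^*$, we get
\begin{equation}\label{eq:F}
F=\nu\,\Pn\log f-\sum_j\Big\{B^*(\log W_j)+\frac\lambda2|\mu_j-m_j|^2\Big\}+\text{cst}.
\end{equation}
With $N_j=W^{-1}(W_j)$, the derivatives of $F$ are
\begin{equation}\label{eq:grad}
\frac{\partial F}{\partial\log W_j}=W_jD(\mu_j)-N_j,\qquad\nabla_{\mu_j}F=W_j\nabla D(\mu_j)-\lambda(\mu_j-m_j).
\end{equation}
The fixed points are the critical points of $F$. At such a point, $\omega^i_j=w_jq_{\mu_j}(X_i)/f(X_i)$, $\sum_jN_j=\nu$, and
\begin{equation}\label{eq:fixed}
N_j=W_jD(\mu_j),\qquad\lambda(\mu_j-m_j)=S_j-N_j\mu_j=W_j\nabla D(\mu_j).
\end{equation}
Up to a constant, $J$ and $F$ are the two partial maxima of $\langle s(\omega),\eta\rangle-A^*(\eta)-\alpha\sum\omega^i_j\log\omega^i_j$, and the partial maximizers are continuous. Hence local and global maximizers of $F$ correspond to those of $J$.

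\begin{lemma}\label{lem-stable}
At a fixed point, the following are equivalent:
\begin{itemize}
\item[(a)] the point is stable, that is, for all $\xi=(\xi^i_j)$ with $\sum_j\xi^i_j=0$ for each $i$,
\begin{equation}\label{eq:stable}
\sum_j\Big\{B''(N_j)\Big(\alpha\sum_i\xi^i_j\Big)^2+\frac{|\alpha\sum_i\xi^i_j(X_i-\mu_j)|^2}{\lambda+N_j}\Big\}\le\alpha\sum_{i,j}\frac{(\xi^i_j)^2}{\omega^i_j};
\end{equation}
\item[(b)] $\nabla^2F\preceq0$;
\item[(c)] $\nabla^2\Psi\,\nabla^2A$ has no eigenvalue larger than $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Give the space of such $\xi$ the squared norm on the right of \eqref{eq:stable}. Let $\Lambda\xi=(\alpha\sum_i\xi^i_j\bar X_i)_j$ and $H=\nabla^2A$. The adjoint of $\Lambda$ is $(\Lambda^*y)^i_j=\omega^i_j(y_j-\sum_l\omega^i_ly_l)\cdot\bar X_i$, so $\Lambda\Lambda^*=\nabla^2\Psi$. Statement (a) says that $\|H^{1/2}\Lambda\|\le1$. Since $\nabla^2F=\Lambda\Lambda^*-H^{-1}$, statements (b) and (c) both say that $H^{1/2}\Lambda\Lambda^*H^{1/2}\preceq I$, which is the same condition.
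\end{proof}

\subsubsection{The size penalty}

The expansions of $\psi$ and $\psi'$ at infinity show that, for $N\ge1+\lambda$, each of the three quantities
\begin{equation}\label{eq:three}
N-W(N),\qquad N^2B''(N)-N,\qquad N-1/B''(N)
\end{equation}
equals $\frac{d+1}2-a+O\big(\frac{1+\lambda}N\big)$, with a constant depending only on $a$ and $d$. Also,
\begin{equation}\label{eq:Bstar}
\frac{d}{dW}B^*(\log W)=\frac NW,\qquad\frac{d^2}{dW^2}B^*(\log W)=-\frac{N-1/B''(N)}{W^2}.
\end{equation}
In particular, for fixed $a,\lambda>0$ we have $B^*(\log W)=W+O(\log(2+W))$ when $W\ge W(0)$.

\begin{lemma}\label{lem-B}
Assume \eqref{eq:range} and put $\kappa=\frac12(\frac{d+1}2-a)>0$. There is $b=b(a,d)\geq 2$ such that the three quantities \eqref{eq:three} are at least $\kappa$ when $N\ge b\lambda$. Moreover, for all $N>0$,
\[
N/W(N)\le e^{d/(2\lambda)},\qquad-a\le N-W(N)\le d/2,\qquad N-a\le N^2B''(N)\le(1+d)N .
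\]
\end{lemma}

\begin{proof}
The first claim follows from the expansion above. For $x>1/2$ we have the classical inequalities $\log(x-\frac12)<\psi(x)<\log x$ and $1/x<\psi'(x)<1/(x-\frac12)$. Since $a\ge1/2$, they give
\[
Ne^{-d/(2(\lambda+N))}\le W(N)\le a+N,\qquad\frac1{a+N}\le B''(N)\le\frac1N+\frac d{2(\lambda+N)^2}.
\]
The remaining claims follow.
\end{proof}

We call a component \emph{occupied} if $N_j\ge b\lambda$, and \emph{empty} otherwise.

\subsubsection{A uniform likelihood inequality}

The following bound is of a standard type \cite{WS}.

\begin{lemma}\label{lem-lik}
Let the $X_i$ be i.i.d.\ with density $f^0$, and let $1\le R\le n$. Outside an event of probability at most $1/n$, if $\max_i|X_i|\le R$, then
\[
\Pn\log(f^0/g)+|g|-1\ \ge\ h^2(g,f^0)-\frac{Ck\log n}n
\]
for all $1\le k\le n$ and all $g=\sum_{j=1}^kv_jq_{y_j}$ with $v_j\ge0$, $|g|\le2$ and $|y_j|\le R$. The constant $C$ depends only on $d$.
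\end{lemma}

\begin{proof}
Round the weights up to multiples of $n^{-4}$, and move the means to an $n^{-4}$-net of the ball of radius $R$. The resulting function $g'$ belongs to a fixed set with at most $n^{C'k}$ elements. It satisfies $\|g-g'\|_1\le Cn^{-3}$, and $g(x)\le e^{C/n^3}g'(x)$ for $|x|\le R$. By Markov's inequality applied to $\prod_i\sqrt{g'/f^0}(X_i)$, with probability at least $1-e^{-t}$,
\[
\Pn\log(f^0/g')\ge-2\log\int\sqrt{g'f^0}-\frac{2t}n\ge2-2\int\sqrt{g'f^0}-\frac{2t}n .
\]
Take $t=(C'+3)k\log n$ and a union bound over $g'$ and $k$. Replacing $g'$ by $g$ changes the integral by at most $\|g-g'\|_1^{1/2}$. Finally, $h^2(g,f^0)=|g|+1-2\int\sqrt{gf^0}$.
\end{proof}

\subsubsection{From densities to parameters}

Let $f^0$ be as in Section~\ref{sec:selection}, and let $\delta_0\le1$ be smaller than half the distance between any two $\theta^0_k$. Given $f=\sum_jw_jq_{\mu_j}$, let $\Delta_j$ be the difference between $\mu_j$ and a nearest true mean. Put $I_k(\delta)=\{j:|\mu_j-\theta^0_k|\le\delta\}$.

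\begin{lemma}\label{lem-inverse}
Let $|f|\le2$, $h=h(f,f^0)$ and $0<\delta\le\delta_0$. With $C$ depending only on $f^0$, we have $\sum_jw_j(|\Delta_j|^2\wedge1)\le Ch$, and for each $k$,
\[
\sum_{j:|\Delta_j|>\delta}w_j+\Big|\sum_{j\in I_k(\delta)}w_j-p^0_k\Big|\le\frac{Ch}{\delta^2},\qquad\Big|\sum_{j\in I_k(\delta)}w_j\Delta_j\Big|\le\frac{Ch}\delta .
\]
\end{lemma}

\begin{proof}
Suppose that $\tau(\theta)=\int\sigma q_\theta$ for a bounded function $\sigma$. Then
\begin{equation}\label{eq:test}
\Big|\sum_jw_j\tau(\mu_j)-\sum_kp^0_k\tau(\theta^0_k)\Big|\le\|\sigma\|_\infty\|f-f^0\|_1\le3\|\sigma\|_\infty h .
\end{equation}
Trigonometric polynomials have this form, and so do the functions $e^{-\beta|\theta-y|^2}$ with $0\le\beta\le1/4$. Expanding the product shows that the same is true of
\[
\tau(\theta)=\prod_k\big(1-e^{-|\theta-\theta^0_k|^2/(4K_0)}\big).
\]
This function vanishes at the true means and satisfies $\tau(\mu_j)\ge c(|\Delta_j|^2\wedge1)$. This proves the first bound, and hence the bound on the weight with $|\Delta_j|>\delta$.

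Trigonometric polynomials can interpolate any values and gradients at finitely many points. Choose $\tau$ equal to $1$ at $\theta^0_k$ and to $0$ at the other true means, with zero gradient at all of them. Then \eqref{eq:test} and Taylor's formula bound $|\sum_{I_k(\delta)}w_j-p^0_k|$ by $Ch/\delta^2$. Next choose $\tau$ vanishing at all true means, with gradient a coordinate vector at $\theta^0_k$ and zero at the others. When $|\Delta_j|>\delta$ we have $|\tau(\mu_j)|\le C(|\Delta_j|\wedge1)\le C(|\Delta_j|^2\wedge1)/\delta$. This gives the last bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-limit}}

We use two known results.
\begin{itemize}
\item \cite[Theorem 3.2]{AMA}. Let $F$ be real analytic on a Euclidean space and let $(\eta_t)$ be bounded. Suppose that $F(\eta_{t+1})-F(\eta_t)\ge c|\nabla F(\eta_t)|\,|\eta_{t+1}-\eta_t|$ for some $c>0$, and that $F(\eta_{t+1})=F(\eta_t)$ implies $\eta_{t+1}=\eta_t$. Then $(\eta_t)$ converges.
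\item \cite[Theorem 2]{Lee}. Let $\Phi$ be a $C^1$ map from a manifold to itself, with invertible differential at every point. The points whose orbit converges to a fixed point at which the differential has an eigenvalue of modulus larger than $1$ form a null set.
\end{itemize}

The iterates satisfy $\nabla A^*(\eta_{t+1})=\nabla\Psi(\eta_t)$. They are bounded, because $s(\omega)$ stays in a compact subset of the domain of $A$. On a ball containing them, $A^*$ is strongly convex and has a Lipschitz gradient. By convexity of $\Psi$,
\[
F(\eta_{t+1})-F(\eta_t)\ge A^*(\eta_t)-A^*(\eta_{t+1})-\langle\nabla A^*(\eta_{t+1}),\eta_t-\eta_{t+1}\rangle\ge c|\eta_{t+1}-\eta_t|^2 .
\]
Also $|\nabla F(\eta_t)|=|\nabla A^*(\eta_{t+1})-\nabla A^*(\eta_t)|\le C|\eta_{t+1}-\eta_t|$. So the iterates converge, and the limit is a fixed point by continuity.

The map $\Phi=\nabla\Psi\circ\nabla A$ sends the manifold
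\[
\mathcal S=\Big\{s:\ \sum_js_j=\alpha\sum_i\bar X_i,\ N_j>0\text{ for all }j\Big\}
\]
to itself. Its tangent space is $T=\{\dot s:\sum_j\dot s_j=0\}$. The number $\nabla^2\Psi[y,y]$ is $\alpha$ times the sum over $i$ of the variances of $j\mapsto y_j\cdot\bar X_i$ under $\omega^i$. Since the data affinely span $\R^d$, it vanishes only when all the $y_j$ are equal. So $\nabla^2\Psi$ has kernel $T^\perp$ and range $T$. If $\dot s\in T$ and $\nabla^2\Psi\,\nabla^2A\,\dot s=0$, then $\nabla^2A[\dot s,\dot s]=0$, so $\dot s=0$. Thus the differential of $\Phi$ is invertible on $T$.

At a fixed point that is not stable, Lemma~\ref{lem-stable} gives an eigenvalue of $\nabla^2\Psi\,\nabla^2A$ larger than $1$. Its eigenvector lies in $T$. So the points of $\mathcal S$ whose orbit converges to such a fixed point form a null set. Finally, the maps that send the initial responsibilities, or the initial parameters of $\rho$, to the first value of $s\in\mathcal S$ are submersions. Preimages of null sets under these maps are null. \qed

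\subsection{Proof of Theorem~\ref{thm-landscape}}

\paragraph{Part (i).} Each $\mu_j$ is a convex combination of $m_j$ and the data, so $|\mu_j|\le R$. Put $V_j=\lambda(\mu_j-m_j)=\alpha\sum_i\omega^i_j(X_i-\mu_j)$, so that $|V_j|\le2RN_j$, and define
\[
Q_j=N_j^2B''(N_j)-N_j+\frac{|V_j|^2}{\lambda+N_j}.
\]
We claim that $Q_j\ge\kappa$ for at most $M$ indices.

Suppose otherwise. Let $\ell=\lceil C_1(R^2+\log n)\rceil$ and $\tilde w_j=w_je^{-|\mu_j|^2/2}$. There are at most $\ell^d=M$ monomials of degree less than $\ell$. Hence there is $t\in\R^K$, supported on $\{j:Q_j\ge\kappa\}$, such that $\max_j|t_j|=1$ and
\[
\sum_j\tilde w_jt_jP(\mu_j)=0\qquad\text{for all polynomials $P$ of degree less than $\ell$}.
\]
Consider
\[
\bar t^i=\sum_j\omega^i_jt_j=\frac{\sum_j\tilde w_jt_je^{\mu_j\cdot X_i}}{\sum_j\tilde w_je^{\mu_j\cdot X_i}}.
\]
In the numerator we may subtract from each exponential its Taylor polynomial of degree $\ell-1$. Since $|\mu_j\cdot X_i|\le R^2$, we obtain, for $C_1\ge e^2$,
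\[
|\bar t^i|\le e^{2R^2}R^{2\ell}/\ell!\le e^{2R^2-\ell}=:\epsilon .
\]
Apply \eqref{eq:stable} to $\xi^i_j=\omega^i_j(t_j-\bar t^i)$. The right-hand side is at most $\sum_jN_jt_j^2$, because a variance is at most a second moment. For the left-hand side, note that
\[
\Big|\alpha\sum_i\xi^i_j-t_jN_j\Big|\le\epsilon N_j,\qquad\Big|\alpha\sum_i\xi^i_j(X_i-\mu_j)-t_jV_j\Big|\le2R\epsilon N_j .
\]
Expanding the squares and using Lemma~\ref{lem-B}, we get
\[
\kappa\le\sum_jt_j^2Q_j\le\sum_j\big\{2\epsilon N_j^2B''(N_j)+8R^2\epsilon N_j\big\}\le\epsilon n(2+2d+8R^2).
\]
The last quantity is less than $\kappa$ if $C_1$ is large enough. This proves the claim.

If $Q_j<\kappa$, then Lemma~\ref{lem-B} gives $N_j<b\lambda$ and $|V_j|^2\le(a+\kappa)(\lambda+N_j)$. So $|\mu_j-m_j|^2\le(a+\kappa)(1+b)/\lambda$. We enlarge $C_1$ so that $C_1^2\ge(a+\kappa)(1+b)$ and $C_1^2\geq d$.

\paragraph{Part (ii).} By \eqref{eq:fixed} and Lemma~\ref{lem-B}, every component satisfies $D(\mu_j)\le e^{d/(2\lambda)}\le e^{r^2/2}$.

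Fix $\theta\in\Theta$ and a unit vector $v$. By (i), the ball of radius $r$ around $\theta+3rv$ contains a centre $m_j$ with $|\mu_j-m_j|\le r$. Then $|\mu_j-\theta|\le5r$ and $(\mu_j-\theta)\cdot v>0$. Since $v$ is arbitrary, no hyperplane separates $\theta$ from the $\mu_j$ within distance $5r$ of it. So $\theta=\sum_j\beta_j\mu_j$ is a convex combination of these points. By Jensen's inequality,
\[
\sum_j\beta_jq_{\mu_j}\ge\exp\Big(\sum_j\beta_j\log q_{\mu_j}\Big)=q_\theta\,e^{-\sum_j\beta_j|\mu_j-\theta|^2/2}\ge q_\theta\,e^{-25r^2/2}.
\]
Dividing by $f$ and averaging over the data, we find
\begin{equation}\label{eq:certificate}
D(\theta)\le e^{13r^2}\qquad\text{for all }\theta\in\Theta .
\end{equation}
Hence $\Pn\log(q_G/f)\le\log\int D\,dG\le13r^2$. Finally, $W_j\le a+N_j$ gives $f\le(1+aK/\nu)\hat f$. \qed

\subsection{Proof of Corollary~\ref{cor-oracle}}

Fix $G$ and put $Y=\Pn\log(f^0/q_G)$. Outside an event of probability at most $2/n$, Theorem~\ref{thm-landscape} and Lemma~\ref{lem-lik} give, at every stable fixed point,
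\[
h^2(\hat f,f^0)\le\max(Y,0)+13r^2+aK/\nu+CK(\log n)/n .
\]
On the exceptional event we use $h^2\le2$. Markov's inequality gives $\mathbb P(nY\le-t)\le e^{-t}$ for $t>0$. Therefore $\mathbb E\max(Y,0)\le\mathcal K(P^0,q_G)+1/n$. \qed

\subsection{Proof of Proposition~\ref{prop-common}}

Here $c$ and $C$ may depend on $z$, but not on $L$. Let $\zeta=(w_1,\mu_1,w_2,\mu_2)$ and $\zeta^*=(\frac12,L,\frac12,3L)$. We maximize $F$ over the region
\[
|\zeta-\zeta^*|\le L^{-2},\qquad0<W_j\le W(b\lambda)\ \text{ and }\ |\mu_j|\le1\quad\text{for }j\ge3 .
\]
The maximum is attained, since $B^*(u)\to+\infty$ as $u\to-\infty$. It suffices to show that a maximizer is interior.

Let $f_\zeta=w_1q_{\mu_1}+w_2q_{\mu_2}$. With probability tending to one, $\max_i|X_i|\le2\sqrt{\log n}$, and then $f/f_\zeta=1+O(n^{-1+o(1)})$ at the data. By \eqref{eq:F} and the uniform law of large numbers, $F/\nu$ equals $\mathbb E\log f_\zeta(X)-w_1-w_2$, up to a term free of $\zeta$ and a uniform $o_P(1)$. As $L\to\infty$, this function equals
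\[
\sum_{l=1,2}\Big\{\tfrac12\log w_l-w_l-\tfrac14(\mu_l-\mu^*_l)^2\Big\}+\text{cst}+O(e^{-cL^2}).
\]
On the sphere $|\zeta-\zeta^*|=L^{-2}$ it is smaller than at $\zeta^*$ by at least $cL^{-4}$. So, for large fixed $L$, the constraint on $\zeta$ is inactive with probability tending to one.

Next, $D(\theta)=\int q_\theta f^0/f_\zeta+o_P(1)$ in $C^1([-1,1])$, uniformly on the region. We have $f^0/f_\zeta=1+O(1/L)$ for $|x|\le L$, and $f^0/f_\zeta\le e^{C(|x|+L)}$ everywhere. Hence $|D-1|+|D'|\le C/L$ on $[-1,1]$, with probability tending to one. Let $j\ge3$. By \eqref{eq:grad} and Lemma~\ref{lem-B},
\begin{align*}
\partial F/\partial\log W_j&\le CW(b\lambda)/L-\kappa&&\text{if }W_j=W(b\lambda),\\
\mu_j\,\partial F/\partial\mu_j&\le CW(b\lambda)/L-\lambda&&\text{if }|\mu_j|=1 .
\end{align*}
Both bounds are negative for large $L$, so these constraints are inactive too. \qed

\subsection{Proof of Theorem~\ref{thm-main}}

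Constants $C$ depend only on $f^0$ and $a$. All bounds are uniform over the stable fixed points, and $n^{o(1)}$ denotes deterministic sequences. Factors $K$, $\lambda$, $1/\alpha$ and $\log n$ are absorbed in $n^{o(1)}$. Let $U$ be the union of the closed unit balls around the true means, and put
\[
R=2\sqrt{\log n},\qquad R_1=2\mathcal V\sqrt{\log K}+\log\log n,\qquad D_0(\theta)=\Pn\frac{q_\theta}{f^0}.
\]
Note that $R_1=o(R)$. Since $f^0\ge p^0_1q_{\theta^0_1}$, for multi-indices $|\beta|\le3$ we have
\begin{equation}\label{eq:ratio}
|\partial^\beta_\theta q_\theta(x)|/f^0(x)\le n^{o(1)}\qquad\text{when }|\theta|\le R_1,\ |x|\le R .
\end{equation}
For $\theta\in U$ and all $x$, the same ratio is at most $Ce^{C|x|}$.

\paragraph{Step 0: a good event.} Let $r>0$ be a small constant, which will be chosen depending only on $f^0$ and $a$. If $C_0$ is large enough, then $r\ge C_1\lambda^{-1/2}$, and the following hold with probability tending to one.
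\begin{itemize}
\item[(E1)] $\max_i|X_i|\le R$, and the inequality of Lemma~\ref{lem-lik} holds. For the finitely many constants $c$ needed below, $\Pn e^{c|X|}\le C$.
\item[(E2)] $\max_j|m_j|\le2\mathcal V\sqrt{\log K}$, and the condition of Theorem~\ref{thm-landscape}(ii) holds for $\Theta=\{\theta^0_1,\dots,\theta^0_{K_0}\}$.
\item[(E3)] $\|D_0-1\|_{C^3(\{|\theta|\le R_1\})}\le n^{-1/2+o(1)}$.
\item[(E4)] $D_0(\theta)\le(\log n)^{d+1}$ for all $|\theta|\le R$.
\end{itemize}
Event (E1) and the first half of (E2) follow from Gaussian tail bounds and the law of large numbers. For the second half of (E2), there is a fixed finite family of balls of radius $r/2$ such that each ball in the condition contains one of them. Each of these receives a positive fraction of the centres, while $M\le C(\log n)^d$.

For (E3), each derivative of $D_0-1$ at $\theta$ has mean zero and variance at most $C_\beta e^{C(1+|\theta|^2)}/n$. By the Sobolev inequality on unit balls, the squared norm in (E3) is at most $C\sum_{|\beta|\le d+4}\int_{|\theta|\le R_1+1}|\partial^\beta(D_0-1)|^2$. The expectation of this bound is $n^{-1+o(1)}$, and we apply Markov's inequality.

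For (E4), take a $1/R$-net of the ball of radius $R$ with $O((\log n)^d)$ points. On (E1), $D_0$ is at most $e^2$ times its sum over the net. Each term of this sum has mean $1$, and we apply Markov's inequality again.

From now on we work on this event, at a stable fixed point. Put
\[
E=D-1,\qquad c_j=N_j-W_j,\qquad u=\frac{f^0-f}{f^0+f},\qquad\varepsilon=h(f,f^0)+(\Pn u^2)^{1/2}+n^{-1/2}.
\]
By Lemma~\ref{lem-B}, $|c_j|\le C$. The fixed-point equations \eqref{eq:fixed} read
\begin{equation}\label{eq:first}
w_jE(\mu_j)=\frac{c_j}\nu,\qquad w_j\nabla E(\mu_j)=\frac{\lambda(\mu_j-m_j)}\nu,\qquad|f|-1=-\frac1\nu\sum_jc_j .
\end{equation}
In particular,
\begin{equation}\label{eq:small}
\sum_jw_j\big(|E(\mu_j)|+|\nabla E(\mu_j)|\big)+\big||f|-1\big|+\sum_j|\hat p_j-w_j|\le n^{-1+o(1)}.
\end{equation}

\paragraph{Step 1: localization.} Define
\[
\Xi=\Pn\frac{f^0}f-1+(|f|-1)=\sum_kp^0_kE(\theta^0_k)+|f|-1 .
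\]
For $y>0$, Taylor's formula gives $y-1-\log y\ge\frac12\big(\frac{y-1}{y+1}\big)^2$. Applying this to $y=f^0/f$ and using Lemma~\ref{lem-lik}, we get
\begin{equation}\label{eq:Xi}
\varepsilon^2\le6\,\Xi+n^{-1+o(1)}.
\end{equation}
By \eqref{eq:certificate}, $\Xi\le e^{13r^2}-1+o(1)$. So we can make $\varepsilon$ smaller than any prescribed constant by the choice of $r$.

\paragraph{Step 2: the rate for the density.} Apply Lemma~\ref{lem-inverse} with $\delta=\varepsilon^{1/4}$. For $r$ small, $P_k=\sum_{I_k(\delta)}w_j$ is at least $p^0_k/2$. With sums over $I_k(\delta)$, we also have
\begin{equation}\label{eq:moments}
\Big|\sum w_j\Delta_j\Big|\le C\varepsilon^{3/4},\qquad\sum w_j|\Delta_j|\le C\varepsilon^{1/2},\qquad\sum w_j|\Delta_j|^3\le C\varepsilon^{5/4}.
\end{equation}
Keeping only these components in $f$ shows that
\begin{equation}\label{eq:lower}
f(x)\ge\tfrac12f^0(x)e^{-C\delta(1+|x|)}.
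\end{equation}
Now observe that
\begin{equation}\label{eq:DD}
D(\theta)-D_0(\theta)=\Pn\Big[\frac{q_\theta}{f^0}\Big(1+\frac{f^0}f\Big)u\Big].
\end{equation}
Write $\|E\|$ for the norm of $E$ in $C^3(U)$. The Cauchy--Schwarz inequality, together with \eqref{eq:lower}, (E1) and (E3), gives $\|E\|\le C\varepsilon+n^{-1/2+o(1)}$.

Average the bound $|\nabla E(\theta^0_k)|\le|\nabla E(\mu_j)|+C\|E\||\Delta_j|$ over $I_k(\delta)$ with weights $w_j$. By \eqref{eq:small} and \eqref{eq:moments},
\[
|\nabla E(\theta^0_k)|\le C\|E\|\varepsilon^{1/2}+n^{-1+o(1)}.
\]
For $j\in I_k(\delta)$, the trapezoidal rule on the segment from $\theta^0_k$ to $\mu_j$ gives
\[
E(\theta^0_k)=E(\mu_j)-\tfrac12\Delta_j\cdot\big(\nabla E(\mu_j)+\nabla E(\theta^0_k)\big)+O(\|E\||\Delta_j|^3).
\]
Averaging in the same way, we obtain $|E(\theta^0_k)|\le C\|E\|\varepsilon^{5/4}+n^{-1+o(1)}$. With \eqref{eq:Xi}, this yields
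\[
\varepsilon^2\le C\big(\varepsilon+n^{-1/2+o(1)}\big)\varepsilon^{5/4}+n^{-1+o(1)}.
\]
The constant $C$ does not depend on $r$. We now fix $r$ so small that $C\varepsilon^{1/4}\le1/2$, and conclude that
\[
\varepsilon\le n^{-1/2+o(1)}.
\]
By \eqref{eq:lower}, it follows that $f(x)\ge f^0(x)/3$ for $|x|\le R$. Then \eqref{eq:ratio}, \eqref{eq:DD} and (E3) give
\begin{equation}\label{eq:E}
\|E\|_{C^3(\{|\theta|\le R_1\})}\le n^{-1/2+o(1)}.
\end{equation}

\paragraph{Step 3: the empty components.} Let $j$ be empty, and let $T_j=S_j/N_j$, so that $|T_j|\le R$. Jensen's inequality for the weights $\alpha\omega^i_j/N_j$ gives
\[
\frac{D(T_j)}{D(\mu_j)}=\sum_i\frac{\alpha\omega^i_j}{N_j}\frac{q_{T_j}(X_i)}{q_{\mu_j}(X_i)}\ge e^{|T_j-\mu_j|^2/2}.
\]
Here $D(T_j)\le3(\log n)^{d+1}$ by (E4), and $D(\mu_j)=N_j/W_j\ge(1+a/N_j)^{-1}$. So $|T_j-\mu_j|^2\le C\log\log n+2a/N_j$. Since $\mu_j-m_j=(N_j/\lambda)(T_j-\mu_j)$ and $N_j<b\lambda$, we get $|\mu_j-m_j|^2\le C\log\log n$. Therefore $|\mu_j|\le R_1$.

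Since $W_j\le a+b\lambda$, \eqref{eq:first} and \eqref{eq:E} now show that
\begin{equation}\label{eq:empty}
|c_j|+|\mu_j-m_j|\le n^{-1/2+o(1)}\qquad\text{for every empty }j .
\end{equation}
Write $f=f_{\rm o}+f_{\rm e}$ for the contributions of the occupied and the empty components. Using \eqref{eq:ratio}, we have
\begin{equation}\label{eq:fe}
|f_{\rm e}|\le n^{-1+o(1)},\qquad\max_if_{\rm e}(X_i)/f(X_i)\le n^{-1+o(1)}.
\end{equation}

\paragraph{Step 4: one occupied component near each true mean.} Fix $0<\gamma'\le1/20$, and now take $\delta=n^{-\gamma'}$. By Lemma~\ref{lem-inverse} and \eqref{eq:fe}, each $I_k(\delta)$ contains an occupied component. Suppose that it contains two, $j$ and $l$, with $w_j\le w_l$. Let
\[
v=\mu_j-\mu_l,\qquad P=w_j+w_l,\qquad\bar\mu=(w_j\mu_j+w_l\mu_l)/P .
\]
Then $|v|\le2\delta$, and Lemma~\ref{lem-inverse} gives $w_j|v|^2\le2w_j|\Delta_j|^2+2w_l|\Delta_l|^2\le n^{-1/2+o(1)}$.

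We move these two components and keep the others fixed. For $|t|\le1/2$, put
\[
w_j(t)=(1+t)w_j,\qquad w_l(t)=w_l-tw_j,\qquad\sigma(t)=\Big(\frac{w_jw_l}{w_j(t)w_l(t)}\Big)^{1/2},
\]
\[
\mu_j(t)=\bar\mu+\frac{w_l(t)}P\sigma(t)v,\qquad\mu_l(t)=\bar\mu-\frac{w_j(t)}P\sigma(t)v .
\]
The measure $G_t=w_j(t)\delta_{\mu_j(t)}+w_l(t)\delta_{\mu_l(t)}$ has constant mass, mean and second moments. For $\varphi\in C^3(U)$, the integral $\int\varphi\,dG_t$ therefore depends on $t$ only through the remainder of the second-order Taylor expansion of $\varphi$ at $\bar\mu$. This remainder, its gradient and its Hessian vanish at $\bar\mu$ to orders $3$, $2$ and $1$. The vectors $\mu_j(t)-\bar\mu$ and $\mu_l(t)-\bar\mu$, together with their first two derivatives, are $O(|v|)$ and $O(w_j|v|/P)$ respectively. Hence the first two derivatives of $\int\varphi\,dG_t$ at $t=0$ are bounded by
\[
C\|\varphi\|_{C^3(U)}w_j|v|^3\le\|\varphi\|_{C^3(U)}\,n^{-1/2-\gamma'+o(1)}.
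\]

Let $f_t$ be the corresponding mixture. Since the mass of $G_t$ is constant, at $t=0$ we have
\[
\frac{d^2}{dt^2}\,\nu\Pn\log f_t=\nu\frac{d^2}{dt^2}\int E\,dG_t-\nu\,\Pn\Big(\frac{\partial_tf_t}f\Big)^2 .
\]
We apply the previous bound to $\varphi=E$, using \eqref{eq:E}, and to $\varphi(\theta)=q_\theta(X_i)/f(X_i)$, using \eqref{eq:ratio}. Both terms are $O(n^{-\gamma'+o(1)})$. The second derivative of the quadratic terms in \eqref{eq:F} is $O(\lambda R|v|)=o(1)$. On the other hand, $W_j$ and $W_l$ are affine in $t$, with slopes $\pm W_j$. By \eqref{eq:Bstar} and Lemma~\ref{lem-B},
\[
-\frac{d^2}{dt^2}\big\{B^*(\log W_j(t))+B^*(\log W_l(t))\big\}\ge\kappa\big(1+W_j^2/W_l^2\big)\ge\kappa .
\]
So $F$ has a positive second derivative along a curve through a critical point. This contradicts Lemma~\ref{lem-stable}(b).

Thus $I_k(\delta)$ contains exactly one occupied component, which we call $j_k$. Lemma~\ref{lem-inverse} and \eqref{eq:fe} give
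\begin{equation}\label{eq:rate}
\sum_k\big(|w_{j_k}-p^0_k|+|\Delta_{j_k}|\big)+\sum_{j\notin\{j_1,\dots,j_{K_0}\}}w_j\le n^{-1/2+2\gamma'+o(1)}.
\end{equation}
Taking $\gamma'<\gamma/2$ and using \eqref{eq:small} proves (i).

\paragraph{Step 5: no other occupied component.} Let $K_1$ be the number of occupied components other than $j_1,\dots,j_{K_0}$. The left-hand side of \eqref{eq:rate} is at most $n^{-2/5+o(1)}$. By Taylor's formula at $\mu_{j_k}$, together with \eqref{eq:first} and \eqref{eq:E},
\[
p^0_kE(\theta^0_k)=p^0_kE(\mu_{j_k})+o(1/n)=c_{j_k}/\nu+o(1/n).
\]
In $\Xi$, these terms cancel the contributions of the $j_k$ to $|f|-1=-\sum_jc_j/\nu$. The empty components contribute $o(1/n)$, by \eqref{eq:empty}. Each of the remaining $K_1$ components has $c_j\ge\kappa$, by Lemma~\ref{lem-B}. Hence
\[
\Xi\le-\kappa K_1/\nu+o(1/n).
\]
We now bound $\Xi$ from below. By \eqref{eq:fe} and \eqref{eq:E},
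\[
\Pn\log\frac f{f_{\rm o}}\le\Pn\frac{f_{\rm e}}{f_{\rm o}}\le\big(1+n^{-1+o(1)}\big)\sum_{j\text{ empty}}w_jD(\mu_j)=|f_{\rm e}|+o(1/n).
\]
Applying Lemma~\ref{lem-lik} to $f_{\rm o}$, which has $K_0+K_1$ components, we find
\[
\Xi\ge\Pn\log\frac{f^0}f+|f|-1\ge\Pn\log\frac{f^0}{f_{\rm o}}+|f_{\rm o}|-1-o(1/n)\ge-\frac{C(K_0+K_1)\log n}n .
\]
The two bounds give $\kappa K_1\le C(K_0+K_1)\,\alpha\log n$. If $\alpha\log n\le1/C_0$ with $C_0$ large enough, this forces $K_1=0$. With \eqref{eq:empty}, this proves the first assertion of (ii).

\paragraph{Step 6: efficiency.} Let $g$ be the $K_0$-component density with parameter $\hat\vartheta$, and let $\hat D(\theta)=\Pn(q_\theta/g)$. Since $K_1=0$, \eqref{eq:small} and \eqref{eq:fe} give $g/f=1+O(n^{-1+o(1)})$ at the data. So $\|\hat D-D\|_{C^1(U)}\le n^{-1+o(1)}$. The average score at $\hat\vartheta$ has coordinates $\hat D(\mu_{j_k})-\hat D(\mu_{j_{K_0}})$, and bounded multiples of $\nabla\hat D(\mu_{j_k})$. By \eqref{eq:small}, it is $O(n^{-1+o(1)})$.

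Near $\vartheta^0$, the first three derivatives of the log-density are bounded by $Ce^{C|x|}$. Expanding the score at $\vartheta^0$ and using $|\hat\vartheta-\vartheta^0|\le n^{-2/5+o(1)}$, we get
\[
\Pn\dot\ell-\mathcal I(\hat\vartheta-\vartheta^0)=o_P(n^{-1/2}).
\]
The matrix $\mathcal I$ is invertible, because the functions $q_{\theta^0_k}$ and their first partial derivatives are linearly independent. This completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor-standard}}

By Theorem~\ref{thm-main}, we may assume that $\hat K=K_0$. Let $F$ now be the function \eqref{eq:F} for the new prior, in the coordinates $\zeta=(w_k,\mu_k)_{k\le K_0}$, and let $\zeta^0=(p^0_k,\theta^0_k)_k$. After relabelling, the starting point tends to $\zeta^0$ in probability, uniformly over the stable fixed points of the first run. All the statements below hold with probability tending to one.

By \eqref{eq:three}, \eqref{eq:Bstar} and the uniform law of large numbers, $F/\nu$ converges in $C^2$ near $\zeta^0$, up to an additive constant, to
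\[
F_0(\zeta)=\mathbb E\log\sum_kw_kq_{\mu_k}(X)-\sum_kw_k .
\]
We have $\nabla F_0(\zeta^0)=0$, and $\nabla^2F_0(\zeta^0)$ is negative definite by the linear independence used in Step 6. So there is a fixed closed ball $\mathcal B$ around $\zeta^0$ on which $F$ is strictly concave and has a unique critical point $\zeta^*$.

On $\mathcal B$, the iteration map converges uniformly in probability to the population EM map, which is continuous and fixes $\zeta^0$. It therefore sends a smaller fixed ball $\mathcal B'$ into $\mathcal B$. For a small fixed $\epsilon>0$, the set
\[
\{\zeta\in\mathcal B:F(\zeta)\ge F(\zeta^0)-\epsilon\nu\}
\]
lies in $\mathcal B'$ and contains the starting point. It is invariant, since the iteration does not decrease $F$. By Theorem~\ref{thm-limit}, the iterates converge to $\zeta^*$.

It remains to show that $\zeta^*$ is a global maximizer. A global maximizer $\zeta$ exists, because $J$ is continuous on a compact set. It is a fixed point, so $|\mu_k|\le2\sqrt{\log n}$, $W_k\geq W(0)$ and $|f|\le2$. The inequality $F(\zeta)\ge F(\zeta^0)$ and the estimate following \eqref{eq:Bstar} give
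\[
\Pn\log(f^0/f)+|f|-1=O\big((\log n)/n\big).
\]
By Lemma~\ref{lem-lik}, $h(f,f^0)\to0$. Since there are only $K_0$ components, Lemma~\ref{lem-inverse} shows that a relabelling of $\zeta$ lies in $\mathcal B$. The new prior is exchangeable, so this relabelling is also a global maximizer. It is a critical point in $\mathcal B$, and hence equals $\zeta^*$. \qed

\end{document}
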